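\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\,d\mathrm{vol}}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title[Local rigidity by a first variation]{A first variation proof of local rigidity theorems for the scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of L.~Cheng's local rigidity theorems. These say that an open set $V$ in a Riemannian manifold is flat if its local $\nu$-entropy is non-negative, or if $\int_V R\dv\ge0$ and $V$ satisfies the isoperimetric or the $L^2$ logarithmic Sobolev inequality with the Euclidean constant. We blow up the metric at a point, keep the Gaussian measure fixed, and differentiate Perelman's $\cW$-functional with respect to the scale. To leading order the derivative is minus the integral of a square, and this square vanishes identically only if the curvature tensor vanishes at the point. The computation involves only the quadratic term of the metric in normal coordinates. It uses no Ricci flow, no heat kernel and no fourth-order expansion.
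\end{abstract}

\maketitle

\section{Introduction}

A basic question about scalar curvature is which further conditions turn a lower bound into a rigidity statement; see \cite{Brendle,Gromov}. For the Ricci curvature there is a local answer: by the Bishop--Gromov theorem, a relatively compact geodesic ball with $\Rc\ge0$ and at least Euclidean volume is flat. Cheng \cite{C1} found a counterpart for the scalar curvature, in which volume is replaced by the isoperimetric constant. The purpose of this paper is to give a short proof of his theorem and of its two functional versions.

Throughout, $(M,g)$ is a smooth Riemannian manifold without boundary of dimension $n\ge2$, not necessarily complete, and $R$ is its scalar curvature. We write $\omega_n$ for the volume of the Euclidean unit ball.

\begin{thm}[\cite{C1}]\label{thm_iso}
Let $V\subset M$ be open. Assume that $\int_V R\dv\ge0$ and
\begin{equation}\label{iso}
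I(V):=\inf_{\Omega}\frac{\Area(\partial\Omega)}{\Vol(\Omega)^{\frac{n-1}{n}}}\ \ge\ I(\Rn)=n\omega_n^{1/n},
\end{equation}
where $\Omega$ ranges over the non-empty relatively compact open subsets of $V$ with smooth boundary. Then $V$ is flat.
\end{thm}

Behind this result is a statement about Perelman's $\cW$-functional \cite{P},
\begin{equation}\label{W}
\cW(V,g,\varphi,\tau)=\int_V\left\{\tau\left(R\varphi^2+4|\nabla\varphi|^2\right)-\varphi^2\log\varphi^2\right\}\dv-n-\frac n2\log(4\pi\tau).
\end{equation}
Let $\cS(V)$ be the set of non-negative $\varphi\in C_c^\infty(V)$ with $\int_V\varphi^2\dv=1$. The local $\nu$-entropy (cf.\ \cite{Wang}) is
\[
\boldsymbol{\nu}(V,g,\tau_0)=\inf_{0<\tau\le\tau_0}\ \inf_{\varphi\in\cS(V)}\cW(V,g,\varphi,\tau).
\]
The test functions in \cite{C1} range over the larger space $W^{1,2}_0(V)$, so the hypotheses made there imply the ones below.

\begin{thm}[\cite{C1}]\label{thm_nu}
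Let $V\subset M$ be open. If $\boldsymbol{\nu}(V,g,\tau_0)\ge0$ for some $\tau_0>0$, then $V$ is flat.
\end{thm}

The third theorem is a local form, for the scalar curvature, of a result of Bakry, Concordet and Ledoux \cite{BCL} and Ni \cite{Ni} on complete manifolds with $\Rc\ge0$.

\begin{thm}[\cite{C1}]\label{thm_lsi}
Let $V\subset M$ be open. Assume that $\int_V R\dv\ge0$ and that, for some $\tau_0>0$,
\begin{equation}\label{lsi}
\int_V\varphi^2\log\varphi^2\dv\le4\tau\int_V|\nabla\varphi|^2\dv-n-\frac n2\log(4\pi\tau)
\end{equation}
for all $\varphi\in\cS(V)$ and $0<\tau<\tau_0$. Then $V$ is flat.
\end{thm}

We know of two earlier proofs, both by Cheng. The one in \cite{C1} completes a small ball conformally and runs the Ricci flow. It combines Perelman's Harnack inequality, Gaussian and derivative bounds for the conjugate heat kernel, a localized estimate of Bamler, and the short-time expansion of the heat kernel.

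The second proof \cite{C2} avoids the Ricci flow and is the closest to ours. There Cheng showed that if $\varphi^2$ is a Gaussian centered at $p$, multiplied by a factor $1+\frac13\Rc_p(y,y)+\cdots$ in normal coordinates $y$, then
\begin{equation}\label{cheng}
\cW(V,g,\varphi,\tau)=-\tfrac16|\Rm|^2(p)\,\tau^2+o(\tau^2).
\end{equation}
He obtains this by expanding each term of \eqref{W} to order $\tau^2$. This requires the fourth-order Taylor coefficients of the volume density and of the test function, the Gaussian moments of these coefficients, and contraction identities for the curvature. The sign appears only at the end, after the terms in $\Delta R$, $R^2$ and $|\Rc|^2$ have cancelled. The same method has since been applied to the Gagliardo--Nirenberg and Nash inequalities \cite{C3,CL}. The papers \cite{C1,C2} also contain results modelled on $\mathbb S^n$ and $\mathbb H^n$, which we do not discuss.

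The idea of testing with a Gaussian corrected by the Ricci tensor is Cheng's, and our test function agrees with his to leading order. What is new here is the way the functional is evaluated. We do not expand its terms. Instead we differentiate it along a family of blow-ups of $g$, using Perelman's first variation formula. The derivative is a pairing of two tensors, both of which vanish in the Euclidean limit, so only their leading terms are needed. These leading terms turn out to be positive multiples of the same tensor, and the sign follows at once. None of the terms that cancel in \cite{C2} ever appears. Differentiating at a soliton in this way is familiar from the stability theory of Perelman's functionals \cite{CHI}. The passage from Theorem \ref{thm_nu} to the other two theorems follows the scheme of \cite{C1}.

Section 2 collects three standard facts. Section 3 contains the main computation and the proof of Theorem \ref{thm_nu}. Theorems \ref{thm_lsi} and \ref{thm_iso} are deduced in Section 4.

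\section{Preliminaries}

We begin with Riemann's expansion of the metric. Fix $p\in M$ and identify $T_pM$ with $\Rn$ by an orthonormal basis $e_1,\dots,e_n$. Define symmetric matrices
\[
P_{ij}=\Rc_p(e_i,e_j),\qquad K_{ij}(x)=\langle\Rm_p(e_i,x)x,e_j\rangle\quad(x\in\Rn).
\]
The sign convention is that $K_{ij}(x)w^iw^j$ is the sectional curvature of the plane spanned by $x,w$ when these vectors are orthonormal. The matrix $K(x)$ is homogeneous quadratic in $x$, and
\begin{equation}\label{K}
K_{ij}(x)x^j=0,\qquad\tr K(x)=P_{ij}x^ix^j.
\end{equation}
In normal coordinates $y$ at $p$ we have (see for instance \cite{SY})
\begin{equation}\label{riemann}
g_{ij}(y)=\delta_{ij}-\tfrac13K_{ij}(y)+O(|y|^3).
\end{equation}

Next we recall the first variation of $\cW$ when the weighted measure is held fixed. Let $d\gamma=(2\pi)^{-n/2}e^{-|x|^2/2}dx$ be the standard Gaussian measure. For a metric $\bar g$ on $\Rn$ put
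\[
f=\tfrac12|x|^2+\tfrac12\log\det(\bar g_{ij}),\qquad\text{so that}\qquad(2\pi)^{-n/2}e^{-f}\dv_{\bar g}=d\gamma,
\]
and define
\[
F(\bar g)=\int_{\Rn}\left\{\tfrac12\left(R_{\bar g}+|\nabla f|_{\bar g}^2\right)+f-n\right\}d\gamma .
\]
This is $\cW(\Rn,\bar g,\varphi,\frac12)$ for $\varphi^2=(2\pi)^{-n/2}e^{-f}$. The Euclidean metric $\delta$ has $F(\delta)=\int(|x|^2-n)\,d\gamma=0$.

Call a family $g_\eps$, $|\eps|\le\eps_0$, of metrics on $\Rn$ \emph{tame} if it is smooth in $(\eps,x)$, if $g_\eps\ge c\,\delta$ for a constant $c>0$, and if each partial derivative of its coefficients in $(\eps,x)$, of any order $\ge0$, is bounded by a polynomial in $|x|$ independent of $\eps$. The inverse metric, the Christoffel symbols, the curvature and the associated function $f=f_\eps$ then obey polynomial bounds of the same kind.

The following formula is due to Perelman \cite[\S1.1, \S3.1]{P}; see also \cite{Pali} for this normalization. We include its proof because $\Rn$ is not compact.

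\begin{lem}\label{lem_var}
For a tame family,
\[
\frac{d}{d\eps}F(g_\eps)=-\frac12\int_{\Rn}\left\langle\partial_\eps g_\eps,\ \Rc(g_\eps)+\nabla^2f_\eps-g_\eps\right\rangle d\gamma,
\]
where the Hessian and the inner product are those of $g_\eps$.
\end{lem}

\begin{proof}
Let $v=\partial_\eps g_\eps$. Then $\partial_\eps f=\frac12\tr v=\frac12\langle v,g_\eps\rangle$. The usual variation of the scalar curvature \cite[Theorem 1.174]{Besse} and the variation of the inverse metric give
\[
\partial_\eps R=-\langle v,\Rc\rangle+\Div\Div v-\Delta\tr v,\qquad
\partial_\eps|\nabla f|^2=-v(\nabla f,\nabla f)+\langle\nabla\tr v,\nabla f\rangle .
\]
The polynomial bounds allow us to differentiate under the integral sign, and to use the identity $\int\Div X\,d\gamma=\int\langle X,\nabla f\rangle\,d\gamma$ for the vector fields that occur. Hence
\begin{align*}
\int\Delta\tr v\,d\gamma&=\int\langle\nabla\tr v,\nabla f\rangle\,d\gamma,\\
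\int\Div\Div v\,d\gamma&=\int\langle\Div v,\nabla f\rangle\,d\gamma=\int\left\{v(\nabla f,\nabla f)-\langle v,\nabla^2f\rangle\right\}d\gamma .
\end{align*}
Thus $\int\partial_\eps(R+|\nabla f|^2)\,d\gamma=-\int\langle v,\Rc+\nabla^2f\rangle\,d\gamma$, and the lemma follows.
\end{proof}

The last fact is needed only for Theorem \ref{thm_iso}. It is the classical symmetrization argument (cf.\ \cite[Theorem 22.16]{RF3}). It rests on the Euclidean logarithmic Sobolev inequality \cite{Gross,Weissler}, which states that on $\Rn$ the inequality \eqref{lsi} holds for every $\tau>0$ and every $\varphi\in W^{1,2}(\Rn)$ with $\int\varphi^2dx=1$.

\begin{lem}\label{lem_sym}
If $V$ satisfies \eqref{iso}, then \eqref{lsi} holds for all $\varphi\in\cS(V)$ and $\tau>0$.
\end{lem}

\begin{proof}
For $0<s<\max\varphi$ define $\rho(s)$ by $\omega_n\rho(s)^n=\Vol\{\varphi>s\}$, and put $a(s)=n\omega_n\rho(s)^{n-1}$ and $\Sigma_s=\{\varphi=s\}$. Let $\varphi^*$ be the radial function on $\Rn$ with $\{\varphi^*>s\}=\{|x|<\rho(s)\}$ that is equimeasurable with $\varphi$. Almost every $s$ is a regular value of $\varphi$. For such $s$, \eqref{iso} and the coarea formula give
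\[
a\le\Area(\Sigma_s),\qquad a\,|\rho'|=\int_{\Sigma_s}|\nabla\varphi|^{-1}.
\]
It follows first that $|\rho'|\ge1/\max|\nabla\varphi|$ almost everywhere. As $\rho$ is decreasing, $\varphi^*$ is Lipschitz. Second, the Cauchy--Schwarz inequality gives $a/|\rho'|\le\int_{\Sigma_s}|\nabla\varphi|$. By the coarea formula again,
\[
\int_{\Rn}|\nabla\varphi^*|^2dx=\int_0^{\max\varphi}\frac{a}{|\rho'|}\,ds\le\int_V|\nabla\varphi|^2\dv .
\]
The integrals of $\varphi^2$ and $\varphi^2\log\varphi^2$ are unchanged by the rearrangement, so the Euclidean inequality for $\varphi^*$ implies \eqref{lsi}.
\end{proof}

\section{Proof of Theorem \ref{thm_nu}}

We first describe the strategy. Magnifying $g$ at $p$ by the factor $1/\eps$ produces metrics $g_\eps=\delta+\eps^2h+O(\eps^3)$, and $F(g_\eps)$ is a value of $\cW$ at scale $\tau=\eps^2/2$. The tensor $\Rc+\nabla^2f-g_\eps$ in Lemma \ref{lem_var} vanishes at $\eps=0$, because Euclidean space is a shrinking soliton. We choose the linear coordinates of the blow-up so that this tensor equals $\eps^2h+O(\eps^3)$, with the \emph{same} $h$. The blow-up family is then, to leading order, a curve of steepest descent for $F$.

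With $P$ and $K$ as in Section 2, set
\begin{equation}\label{h}
h(x)=\tfrac13\bigl(P-K(x)\bigr),\qquad\kappa(p)=\int_{\Rn}|h|^2\,d\gamma\ \ge0,
\end{equation}
where $|h|^2=\sum_{i,j}h_{ij}^2$. If $\kappa(p)=0$, then $K(x)=P$ for all $x$. Since $K(0)=0$, this forces $K\equiv0$, so all sectional curvatures at $p$ vanish. Thus
\begin{equation}\label{kappa}
\kappa(p)>0\quad\text{unless}\quad\Rm_p=0 .
\end{equation}

\begin{prop}\label{prop_main}
Let $V\subset M$ be open and $p\in V$. For small $\tau>0$ there are $\varphi_\tau\in\cS(V)$ such that, as $\tau\to0$,
\[
\cW(V,g,\varphi_\tau,\tau)=-\kappa(p)\,\tau^2+O(\tau^{5/2}),\qquad\int_VR\,\varphi_\tau^2\dv\to R(p).
\]
\end{prop}

\begin{proof}
\emph{Step 1: the blow-up.}
Use normal coordinates to identify a small ball about $p$ in $V$ with $B_r=\{|y|<r\}\subset\Rn$. After decreasing $r$, choose a smooth metric $G$ on $\Rn$ that equals $g$ on $B_r$ and equals $\delta$ outside a compact set. Put
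\[
A_\eps=I+\frac{\eps^2}{6}P,\qquad\Phi_\eps(x)=\eps A_\eps x,\qquad g_\eps(x)=A_\eps\,G(\eps A_\eps x)\,A_\eps,
\]
for $|\eps|$ so small that $\frac12I\le A_\eps\le2I$. Then $g_0=\delta$, and $g_\eps=\eps^{-2}\Phi_\eps^*G$ for $\eps>0$. The family is tame, since $G$ is uniformly positive definite and all its derivatives are bounded.

In pointwise formulas, $O(\eps^m)$ will denote a term bounded by $C|\eps|^m(1+|x|)^N$, with $C$ and $N$ independent of $\eps$ and $x$. By tameness, Taylor expansions in $\eps$ have remainders of this form, and they may be differentiated in $x$ and in $\eps$. From \eqref{riemann} and \eqref{h},
\begin{equation}\label{g_eps}
g_\eps=\delta+\eps^2h+O(\eps^3),\qquad\partial_\eps g_\eps=2\eps h+O(\eps^2).
\end{equation}

\emph{Step 2: the derivative of $F$.}
The Ricci tensor is invariant under scaling, so
\begin{equation}\label{ric}
\Rc(g_\eps)=\Phi_\eps^*\Rc(G)=\eps^2P+O(\eps^3).
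\end{equation}
By \eqref{g_eps} and \eqref{K},
\begin{align*}
f_\eps&=\frac{|x|^2}{2}+\frac{\eps^2}{6}\left(\tr P-P_{ij}x^ix^j\right)+O(\eps^3),\\
\Gamma^k_{ij}&=-\frac{\eps^2}{6}\left(\partial_iK_{jk}+\partial_jK_{ik}-\partial_kK_{ij}\right)+O(\eps^3).
\end{align*}
Differentiating $K_{jk}x^k=0$ gives $x^k\partial_iK_{jk}=-K_{ij}$, and homogeneity gives $x^k\partial_kK_{ij}=2K_{ij}$. Hence $\Gamma^k_{ij}\partial_kf_\eps=\frac23\eps^2K_{ij}+O(\eps^3)$, and
\begin{equation}\label{hess}
\nabla^2f_\eps=\delta-\eps^2\left(\tfrac13P+\tfrac23K\right)+O(\eps^3).
\end{equation}
Adding \eqref{ric} and \eqref{hess} and subtracting $g_\eps$, we obtain the key identity
\begin{equation}\label{key}
\Rc(g_\eps)+\nabla^2f_\eps-g_\eps=\eps^2\left(\tfrac23P-\tfrac23K-h\right)+O(\eps^3)=\eps^2h+O(\eps^3).
\end{equation}
Now Lemma \ref{lem_var}, \eqref{g_eps} and \eqref{key} give
\[
\frac{d}{d\eps}F(g_\eps)=-\eps^3\int_{\Rn}|h|^2\,d\gamma+O(\eps^4).
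\]
Since $F(g_0)=0$, setting $\tau=\eps^2/2$ with $\eps>0$ we find
\begin{equation}\label{F}
F(g_\eps)=-\tfrac14\kappa(p)\,\eps^4+O(\eps^5)=-\kappa(p)\,\tau^2+O(\tau^{5/2}).
\end{equation}

\emph{Step 3: cutting off.}
Define $u>0$ on $\Rn$ by $u^2\dv_G=(\Phi_\eps)_*\gamma$, that is,
\begin{equation}\label{u}
u(y)^2=\frac{(4\pi\tau)^{-n/2}}{\det A_\eps\,\sqrt{\det G(y)}}\exp\left(-\frac{|A_\eps^{-1}y|^2}{4\tau}\right).
\end{equation}
Then $u^2\circ\Phi_\eps=(4\pi\tau)^{-n/2}e^{-f_\eps}$, and the substitution $y=\Phi_\eps(x)$ shows that
\[
\cW(\Rn,G,u,\tau)=F(g_\eps).
\]
Fix $\chi\in C_c^\infty(B_r)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{r/2}$. Put $m=\int\chi^2u^2\dv_G$ and $\varphi_\tau=m^{-1/2}\chi u\in\cS(V)$. Below, $c$ and $C$ are positive constants independent of $\tau$ that may change from line to line. By \eqref{u},
\[
u^2+|\nabla u|^2+|u^2\log u^2|\le Ce^{-c|y|^2/\tau}\qquad\text{for }|y|\ge r/2 .
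\]
Write $E(\varphi)$ for the integral in \eqref{W}, taken on $(\Rn,G)$. The functions $R_G$, $|\nabla\chi|$ and $\chi^2\log\chi^2$ are bounded, so
\[
m=1+O(e^{-c/\tau}),\qquad E(\chi u)=E(u)+O(e^{-c/\tau}).
\]
Moreover $E(\varphi_\tau)=m^{-1}E(\chi u)+\log m$, and $E(u)=O(|\log\tau|)$ by \eqref{F}. Therefore
\[
\cW(V,g,\varphi_\tau,\tau)=F(g_\eps)+O(e^{-c/\tau}),
\]
and the first assertion follows from \eqref{F}. Finally, by dominated convergence,
\[
\int_VR\,\varphi_\tau^2\dv=\frac1m\int_{\Rn}(\chi^2R_G)(\eps A_\eps x)\,d\gamma(x)\to R(p).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_nu}]
Let $p\in V$. By hypothesis $\cW(V,g,\varphi_\tau,\tau)\ge0$ for all small $\tau$. Proposition \ref{prop_main} gives $\kappa(p)=0$, and so $\Rm_p=0$ by \eqref{kappa}.
\end{proof}

\begin{rem}
The factor $\frac16$ in $A_\eps$ is dictated by \eqref{key}. With $A_\eps=I+b\,\eps^2P$, the coefficients of $\eps^2$ in $g_\eps$ and in $\Rc+\nabla^2f_\eps-g_\eps$ are
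\[
2bP-\tfrac13K\qquad\text{and}\qquad\left(\tfrac23-2b\right)P-\tfrac13K,
\]
and these agree for $b=\frac16$. For this value, the exponential and the volume density in \eqref{u} each contribute $\frac16\Rc_p(y,y)$. Together they give the correction $\frac13\Rc_p(y,y)$ found by Cheng in \cite{C2}.
\end{rem}

\begin{rem}
The proof does not need the value of $\kappa(p)$, but it is easily found. Write $K_{ij}(x)=R_{iklj}x^kx^l$. The Gaussian mean of $K$ is $P$, so $9\kappa(p)$ is the sum of the variances of the $K_{ij}$. By the first Bianchi identity this sum is $\sum R_{iklj}(R_{iklj}+R_{ilkj})=\frac32|\Rm|^2(p)$. Hence $\kappa(p)=\frac16|\Rm|^2(p)$, in agreement with \eqref{cheng}.
\end{rem}

\section{Proofs of Theorem \ref{thm_lsi} and Theorem \ref{thm_iso}}

\begin{proof}[Proof of Theorem \ref{thm_lsi}]
Inequality \eqref{lsi} can be written as
\begin{equation}\label{lsi2}
\cW(V,g,\varphi,\tau)\ge\tau\int_VR\,\varphi^2\dv\qquad(\varphi\in\cS(V),\ 0<\tau<\tau_0).
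\end{equation}
Given $p\in V$, insert the functions $\varphi_\tau$ of Proposition \ref{prop_main}, divide by $\tau$ and let $\tau\to0$. This yields $R(p)\le0$. Since $p$ is arbitrary and $\int_VR\dv\ge0$, the continuous function $R$ vanishes identically on $V$. Now \eqref{lsi2} gives $\boldsymbol{\nu}(V,g,\tau_0/2)\ge0$, and $V$ is flat by Theorem \ref{thm_nu}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_iso}]
By Lemma \ref{lem_sym}, the hypotheses of Theorem \ref{thm_lsi} are satisfied.
\end{proof}

\end{document}
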